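\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ly}{\langle y\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Paley--Wiener theorem for Gelfand pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(G,K)$ be a Gelfand pair in which $G$ is the product of a semisimple group and a compact extension of a nilpotent group. We show that the set of all spherical functions, bounded or not, is a locally finite union of complex affine varieties. The spherical transforms of compactly supported distributions are exactly the holomorphic functions on this set that have exponential type and grow polynomially on the Gelfand space. For every nilpotent Gelfand pair $(K,N)$ we prove a sharp version, which characterizes the transforms of the functions and distributions supported in a given $K$-invariant convex body. The proofs do not use the classification of Gelfand pairs.
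\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

Let $G$ be a Lie group and $K$ a compact subgroup for which $X=G/K$ is connected. One calls $(G,K)$ a \emph{Gelfand pair} when convolution of $K$-bi-invariant functions on $G$ is commutative. Symmetric spaces provide the classical examples. A second family comes from a simply connected nilpotent Lie group $N$ with a compact group $K$ of automorphisms. Here $(K,N)$ is a \emph{nilpotent Gelfand pair} when $(K\ltimes N,K)$ is a Gelfand pair, and $N$ then has step at most two \cite{BJR90}. In all cases the algebra $\D$ of $G$-invariant differential operators on $X$ is commutative. Its $K$-invariant joint eigenfunctions with value $1$ at $o=eK$ are the \emph{spherical functions}, and the bounded ones form the \emph{Gelfand space} $\Delta=\Delta(G,K)$.

The Gelfand space has two concrete models. The eigenvalue model of Ferrari Ruffino \cite{FR07} records a spherical function by its eigenvalues. The orbit model of Benson and Ratcliff \cite{BR08}, for nilpotent pairs, records it by a $K$-orbit in $\mf n^*$. The orbit model was shown to carry the correct topology by Friedlander, Grodzicki, Johnson, Ratcliff, Romanov, Strasser and Wessel \cite{FGJ} for non-degenerate pairs with spherical central orbits, and in \cite{BR20} for irreducible pairs. A principal use of such models is to recognize properties of a function from its spherical transform. For the Schwartz class this program has been pursued in \cite{ADR09,FRY,ADR21}. We carry it out for compact support.

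For symmetric spaces of noncompact type the answer is the Paley--Wiener theorem of Helgason and Gangolli \cite{He66,Ga71}. Arthur and Delorme extended it to all $K$-types \cite{Ar83,De05}, and \'Olafsson and Schlichtkrull proved a local version for compact symmetric spaces \cite{OS08}. Among non-abelian nilpotent pairs, the closest work is that of Astengo, Di Blasio and Ricci \cite{ADR15} on the Heisenberg group with $K=\mathrm U(n)$. They prove that transforms of compactly supported distributions extend to entire functions, and they characterize these transforms by real-variable conditions. To our knowledge, no characterization by the growth of the extension was known even for that pair.

To state our results, we complexify the eigenvalue model. Fix $D_1,\dots,D_r\in\D$, of orders $d_j\ge1$, whose principal symbols generate the algebra of invariant symbols. The characters $y:\D\to\C$ form an algebraic variety $Y\subset\C^r$, with coordinates $y_j=y(D_j)$. Put
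\[
\|y\|=\max_j|y_j|^{1/d_j},\qquad \ly=1+\|y\|.
\]
A spherical function is determined by its character $y$, and we denote it by $\phi_y$. The set $\mc Y$ of all spherical functions therefore satisfies $\Delta\subset\mc Y\subset Y$. We call $\mc Y$ the \emph{complex spectrum}. The \emph{spherical transform} of a compactly supported $K$-invariant distribution $k$ on $X$ is
\[
\widehat k(y)=\langle k,\phi_y\rangle,\qquad y\in\mc Y .
\]

\begin{definition}
A Gelfand pair is \textbf{standard} if
\[
G=(L\ltimes N)\times S\qquad\text{and}\qquad K\subset U:=L\times K_S .
\]
Here $L$ is compact, $N$ is simply connected and nilpotent of step at most two, $S$ is connected and semisimple with finite center, and $K_S$ is a maximal compact subgroup of $S$.
\end{definition}

Nilpotent pairs, compact pairs and connected semisimple pairs with finite center are standard. By Vinberg's structure theorem \cite[Theorem 5]{Vi01}, so is every effective Gelfand pair of connected real linear algebraic groups, up to a finite covering. Our first main result is the following.

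\begin{theorem}\label{Main}
Let $(G,K)$ be a standard Gelfand pair. Then $\mc Y$ is a locally finite disjoint union of algebraic subvarieties of $Y$, and $\mc Y=Y$ if $K=U$. The spherical transform is an isomorphism from the convolution algebra of compactly supported $K$-bi-invariant distributions onto the algebra of holomorphic functions $F$ on $\mc Y$ such that, for some $A$, $a$ and $m$,
\begin{align}
|F(y)|&\le Ae^{a\|y\|} &&\text{for all }y\in\mc Y,\label{type}\\
|F(y)|&\le A\ly^{m} &&\text{for all }y\in\Delta.\label{poly}
\end{align}
The distribution is smooth if and only if \eqref{poly} holds for every $m<0$, with $A$ depending on $m$.
\end{theorem}

For nilpotent pairs we can also read off the support. We identify $N$ with $\mf n$ by the exponential map. For a compact set $\Omega\subset\mf n$ put
\[
\Phi_\Omega(y)=\max_{x\in\Omega}|\phi_y(x)|.
\]

\begin{theorem}\label{Sharp}
Let $(K,N)$ be any nilpotent Gelfand pair, and let $\Omega\subset\mf n$ be a $K$-invariant compact convex set with nonempty interior. A function $F$ on $Y$ is the transform of a $K$-invariant distribution supported in $\Omega$ if and only if it is holomorphic and, for some $A$ and $m$,
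\begin{equation}\label{PW}
|F(y)|\le A\ly^m\,\Phi_\Omega(y)\qquad\text{for all }y\in Y .
\end{equation}
The distribution is smooth if and only if \eqref{PW} holds for every $m<0$, with $A$ depending on $m$.
\end{theorem}

When $N$ is abelian and $K$ is trivial, this is the Paley--Wiener--Schwartz theorem. For pairs that are not nilpotent, we bound the radius of the support only up to a constant factor. For pairs that are not standard, we obtain a result for small supports (Corollary \ref{Local}).

The usual shift of contour in the inversion formula is not available here. For Theorem \ref{Main} we replace it by a finite propagation argument for the whole algebra $\D$. This combines the wave equation method of Cheeger, Gromov and Taylor \cite{CGT} with Matsuzawa's idea of locating a support by means of the heat kernel \cite{Ma87}. For Theorem \ref{Sharp} the key observation is that the invariant operators on a Heisenberg group still admit a Parseval formula when the center acts by a \emph{real} exponential.

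The paper is arranged as follows. Section \ref{Prelim} fixes notation. Section \ref{Heis} proves the Parseval formula and the estimate that we draw from it. Section \ref{Spectrum} describes the complex spectrum. Theorem \ref{Main} is proved in Section \ref{PWsec} and Theorem \ref{Sharp} in Section \ref{Convex}. Section \ref{Ex} contains examples.

\subsection{Preliminaries and Notation}
\label{Prelim}

The following facts are standard; see \cite{Wo07}.

\begin{itemize}
\item We identify $K$-invariant distributions on $X$ with $K$-bi-invariant distributions on $G$. The unit for convolution is the normalized Haar measure $\delta_K$. An operator $D\in\D$ is identified with the distribution $f\mapsto Df(o)$, so that $\widehat D(y)=y(D)$. Enveloping algebras $\mc U(\cdot)$ are complex.

\item We fix a $K$-stable decomposition $\mf g=\mf k\oplus\mf p$ and a $K$-invariant inner product on $\mf p$. This gives a metric on $X$, closed balls $B_\rho$ about $o$, and a Laplacian $\mc L\ge0$ in $\D$. The graded algebra of $\D$ is $S(\mf p_\C)^K$. Hence $|y(D)|\le C_D\ly^d$ if $D$ has order $d$.

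\item The pairing $(D,u)\mapsto Du(o)$ identifies the $K$-invariant formal power series at $o$ with the linear dual of $\D$. Every $y\in Y$ thus determines a formal series $\phi_y$ with $D\phi_y=y(D)\phi_y$ and $\phi_y(o)=1$. Its coefficients are regular functions of $y$.

\item As $\mc L$ is elliptic, a $K$-invariant joint eigendistribution is analytic, and so is a multiple of a spherical function. It follows that
\begin{equation}\label{FE}
\int_K\phi_y(g\kappa g')\,d\kappa=\phi_y(g)\phi_y(g')\qquad(y\in\mc Y),
\end{equation}
and that the spherical transform turns convolution into multiplication.

\item On a compact set, the derivatives of $\phi_y$ of order $d$ are bounded by $C(1+|y(\mc L)|)^{d/2}$ times the supremum of $|\phi_y|$ on a fixed neighborhood. On $\Delta$ we have $|\phi_y|\le1$, and therefore $\ly\le C(1+|y(\mc L)|)^{1/2}$.

\item The transform extends to a unitary map $L^2(X)^K\to L^2(\Delta,\mu)$, where $\mu$ is the Plancherel measure. On the support of $\mu$ we write $y(\mc L)=\xi^2$ with $\xi\ge0$. By Sobolev's lemma, $(1+\xi)^{-m}\in L^2(\mu)$ for large $m$. By duality, every polynomially bounded measurable function on $\Delta$ is the \emph{Plancherel transform} of a $K$-invariant distribution. That distribution is smooth if the function decreases rapidly.
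\end{itemize}

\section{Heisenberg Gelfand Pairs}
\label{Heis}

The proof of Theorem \ref{Sharp} reduces to an estimate on Heisenberg groups, which we establish first. Let $(V,\omega)$ be a real symplectic vector space, and let $H_V=V\oplus\R$ be the Heisenberg group with bracket $\omega$. Let $K\subset\mathrm{Sp}(V,\omega)$ be compact and connected, and suppose that $(K,H_V)$ is a Gelfand pair. This means that $\C[V]$ is multiplicity free for a $K$-invariant complex structure compatible with $\omega$ \cite{BJR90}. Fix any $K$-invariant inner product on $V$ and a real number $\tau\ge1$.

On functions of the form $f(v)e^{\tau t}$, the left- and right-invariant vector fields attached to $a\in V$ act as
\[
E_a=\partial_a+\tfrac\tau2\omega(v,a),\qquad E'_a=\partial_a-\tfrac\tau2\omega(v,a).
\]
The two families commute with each other. Together they generate all differential operators with polynomial coefficients. The formal adjoint of $E_a$ is $-E'_a$. Let $\mc W$ be the Weyl algebra generated by the $E_a$. Its subalgebra $\mc W^K$ is commutative and finitely generated.

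\begin{definition}
A function $\varphi$ on $V$ is \textbf{$\tau$-spherical} if $\varphi(v)e^{\tau t}$ is a spherical function on $H_V$. We write $\Lambda(\varphi)$ for its eigenvalue under $\sum_iE_{a_i}^2$, where $(a_i)$ is an orthonormal basis of $V$.
\end{definition}

Every $K$-invariant joint eigendistribution of $\mc W^K$ is a multiple of a $\tau$-spherical function. Equation \eqref{FE} becomes
\begin{equation}\label{twFE}
\varphi(v)\varphi(w)=\int_K\varphi(v+\kappa w)\,e^{\frac\tau2\omega(v,\kappa w)}\,d\kappa .
\end{equation}
Let $\mc S^K$ be the space of $K$-invariant Schwartz functions on $V$, and let $\mc D$ be the algebra of operators on $\mc S^K$ given by $\mc W^K$.

\begin{lemma}\label{star}
The algebra $\mc D$ is closed under transposes and adjoints.
\end{lemma}

\begin{proof}
Consider the twisted convolution
\[
(f\times g)(v)=\int_Vf(w)g(v-w)e^{\frac\tau2\omega(v,w)}\,dw .
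\]
For compactly supported $K$-invariant $f$ and $g$ it is commutative when $\tau$ is imaginary, because $(K,H_V)$ is a Gelfand pair. It is entire in $\tau$, so it is commutative for real $\tau$ too.

For $p\in S(V_\C)$, let $p(E)$ and $p(E')$ be the symmetrized operators. We have $E_a(f\times g)=f\times E_ag$ and $E_a'(f\times g)=E'_af\times g$. Also $p(E)\delta=p(E')\delta=p(\partial)\delta$. Hence
\[
p(E)f=f\times p(\partial)\delta,\qquad p(E')f=p(\partial)\delta\times f .
\]
If $p$ is invariant, it follows that $p(E)=p(E')$ on $\mc S^K$. The transpose of $p(E)$ is $p(-E')$, and its adjoint is $\bar p(-E')$.
\end{proof}

\begin{lemma}\label{selfadj}
Any finitely many symmetric elements of $\mc D$ have self-adjoint extensions on $L^2(V)^K$ whose spectral projections commute.
\end{lemma}

\begin{proof}
For $Z\in\mf k_\C$, let $Q(Z)\in\mc W$ be the symmetrized homogeneous quadratic with $[Q(Z),E_a]=E_{Za}$. Then $Q$ is a Lie algebra homomorphism. Let $Z\in\mf k$. Taking adjoints gives $[-Q(Z)^*,E'_a]=E'_{Za}$. So $Q(Z)-Q(Z)^*$ differs by a scalar from the vector field through which $Z$ acts on functions. Both operators are real and skew, so the scalar is zero. Thus $Q(Z)^*f=Q(Z)f$ for $f\in\mc S^K$ and $Z\in\mf k$.

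The operators $Q(Z)-Q(Z)^*$, with $Z\in\mf k_\C$, form a real Lie algebra of skew-symmetric quadratic operators. Through the metaplectic representation, it integrates to a unitary representation on $L^2(V)$ that preserves the Schwartz space. Choose an orthonormal basis $(Z_j)$ of $\mf k$ for an invariant inner product. Minus the sum of the squares of the operators attached to the $Z_j$ and the $iZ_j$ acts on $\mc S^K$ as $4\sum Q(Z_j)^2$. Put
\[
b=1+4\sum Q(Z_j)^2\in\mc D,\qquad b\ge1 .
\]
By theorems of Nelson and Poulsen \cite{Ne59,Po72}, the closure $\bar b$ is self-adjoint and $\mc S^K$ is a core for each of its powers. Moreover, each $z\in Q(\mc U(\mf k))$ satisfies $\|zf\|\le C\|b^mf\|$ on $\mc S^K$ for some $m$.

We claim that such a bound holds for every symmetric $u\in\mc D$. The algebra $\mc W^K$ acts faithfully on $\C[V]$ in the Fock model. Each of its elements acts on the irreducible summands by a polynomial in the highest weight \cite{Kn98}. The center of $\mc U(\mf k)$ acts by the polynomials that are invariant under a shifted action of the Weyl group. Hence $u$ is integral over the image of this center, say $u^n=\sum_{i=1}^nz_iu^{n-i}$.

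Choose $m$ large enough for all the $z_i$. For $0\ne f\in\mc S^K$ put $\alpha_j=\|u^jb^{m(n-j)}f\|$. The integral equation and the Cauchy--Schwarz inequality give
\[
\alpha_n\le C\sum_{j<n}\alpha_j,\qquad \alpha_j^2\le\alpha_{j-1}\alpha_{j+1}.
\]
If $\alpha_1>(C+2)\alpha_0$, the second inequality makes every ratio $\alpha_{j+1}/\alpha_j$ exceed $C+2$, which contradicts the first. Therefore $\|uf\|\le\alpha_1\le(C+2)\|b^{mn}f\|$, as claimed.

Now let $u_1,\dots,u_l$ be symmetric, and take $M$ large. The operators $u_i\bar b^{-M}$ extend from $b^M\mc S^K$ to bounded self-adjoint operators. They commute with each other and with $\bar b^{-1}$, as one checks on the dense subspace $b^{2M}\mc S^K$. The joint spectral measure of these bounded operators provides the required extensions.
\end{proof}

\begin{proposition}\label{Parseval}
Let $B\subset V$ be a ball about $0$. There are constants $C$ and $m$, independent of $\tau\ge1$, with the following property. If $g\in C_c^\infty(V)^K$ satisfies
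\[
|\langle g,\varphi\rangle|\le\big(\tau^2+|\Lambda(\varphi)|\big)^{-m}\sup_B|\varphi|
\]
for all $\tau$-spherical $\varphi$, then $\|g\|_2\le C$.
\end{proposition}

\begin{proof}
By Lemma \ref{star}, $\mc D$ has finitely many symmetric generators. Apply Lemma \ref{selfadj} to them, and then apply the nuclear spectral theorem \cite{Mau68} on $\mc S^K$. We obtain a measurable family $(\varphi_\alpha)$ of $K$-invariant distributions, indexed by a measure space, such that
\begin{equation}\label{Pars}
\|f\|_2^2=\int|\langle f,\varphi_\alpha\rangle|^2\,d\alpha\qquad(f\in\mc S^K).
\end{equation}
Each $\varphi_\alpha$ is a joint eigenvector for the transposes of the elements of $\mc D$. By Lemma \ref{star}, it is a multiple of a $\tau$-spherical function.

Choose $\psi\in C_c^\infty(V)^K$ equal to $1$ near $\overline B$, and fix $s>\frac12\dim V$. Let $(f_l)$ be an orthonormal basis, made of Schwartz functions, of the $K$-invariant part of the Sobolev space of order $s$. Write $\|\cdot\|_{(-s)}$ for the dual Sobolev norm. By \eqref{Pars},
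\[
\int\|\psi\varphi_\alpha\|_{(-s)}^2\,d\alpha=\sum_l\int|\langle\psi f_l,\varphi_\alpha\rangle|^2\,d\alpha=\sum_l\|\psi f_l\|_2^2 .
\]
The last sum is the square of a finite Hilbert--Schmidt norm, and it does not involve $\tau$.

A $\tau$-spherical function satisfies $\sum\partial_{a_i}^2\varphi=\Lambda\varphi+\tau P_1\varphi+\tau^2P_0\varphi$, where $P_j$ is a fixed operator of order $j$. Each use of the interior elliptic estimate thus gains one derivative at the cost of a factor $C(\tau^2+|\Lambda|)$. For some $m$ independent of $\tau$ we get
\[
\sup_B|\varphi|\le C(\tau^2+|\Lambda(\varphi)|)^m\|\psi\varphi\|_{(-s)} .
\]
With this $m$, the hypothesis gives $|\langle g,\varphi_\alpha\rangle|\le C\|\psi\varphi_\alpha\|_{(-s)}$. Now apply \eqref{Pars} to $g$.
\end{proof}

\section{The Complex Spectrum}
\label{Spectrum}

In this section we first show, for any Gelfand pair, that every formal series $\phi_y$ converges near $o$. We then specialize to standard pairs and decide which of these germs extend to $X$.

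We use the chart $x\mapsto\exp(x)\,o$, with orthonormal coordinates on $\mf p$. Let $p_j\in S(\mf p_\C)^K$ be the principal symbol of $D_j$. Give polynomials the Fock inner product $(x^\beta,x^\gamma)=\beta!\,\delta_{\beta\gamma}$, for which $\partial_i$ is adjoint to $x_i$. For $u$ homogeneous of degree $n$ put $\|u\|^2=(u,u)/n!$. Then
\[
|u(x)|\le\|u\|\,|x|^n\quad(x\in\mf p_\C),\qquad\|x_iu\|\le\|u\|,\qquad\|\partial_iu\|\le n\|u\| .
\]
The next estimate is in the spirit of the convergence theorem of Kashiwara, Kawai and Sj\"ostrand \cite{KKS}.

\begin{lemma}\label{Fock}
There is a constant $C$ such that every $K$-invariant polynomial $u$, homogeneous of degree $n\ge1$, satisfies
\[
\|u\|\le C\sum_jn^{-d_j}\|p_j(\partial)u\| .
\]
\end{lemma}

\begin{proof}
Let $u\ne0$. Let $\lambda_u$ be the probability measure on the unit sphere of $\mf p_\C$ whose density is proportional to $|u|^2$. For $|\beta|=|\gamma|=e$, integration in polar coordinates gives
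\[
(x^\beta u,x^\gamma u)=n^e(u,u)\Big(\int x^\beta\bar x^\gamma\,d\lambda_u+O(1/n)\Big).
\]
Let $T=t(x,\partial)$, where $t$ is bihomogeneous of total degree $e$. Moving all derivatives in $T^*T$ to the left changes it by an operator of norm $O(n^{e-1})$ in degree $n$. Hence
\[
(Tu,Tu)=n^e(u,u)\Big(\int|t(x,\bar x)|^2\,d\lambda_u+O(1/n)\Big).
\]
Apply this to the $p_j(\partial)$, and to the vector fields of a basis $(Z_i)$ of $\mf k$, which annihilate $u$. We obtain
\[
\sum_j\frac{(p_j(\partial)u,p_j(\partial)u)}{n^{d_j}(u,u)}=\int\Big(\sum_j|p_j(\bar x)|^2+\sum_i|Z_ix\cdot\bar x|^2\Big)d\lambda_u+O(1/n).
\]

The integrand has no zero on the sphere. Indeed, if the second sum vanishes, then $x$ has minimal length in its $K_\C$-orbit \cite{KN79}. If the first vanishes, then $0$ lies in the closure of that orbit. This proves the lemma for large $n$.

For each of the remaining $n$, it suffices to show that $u=0$ when all $p_j(\partial)u$ vanish. In that case $\bar u(\partial)u=0$, because the $p_j$ generate the invariants. So $(u,u)=0$.
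\end{proof}

\begin{proposition}\label{germ}
There are $\rho_0,c_0>0$ such that, for all $y\in Y$, the series $\phi_y$ converges on $\{x\in\mf p_\C:|x|<\rho_0\}$. Its sum is holomorphic in $y$, and $|\phi_y(x)|\le2e^{c_0|x|\ly}$.
\end{proposition}

\begin{proof}
In our chart $D_j=p_j(\partial)+\sum a_{j\beta\gamma}x^\beta\partial^\gamma$, with $|a_{j\beta\gamma}|\le C^{|\beta|+1}$. The sum is over $|\gamma|\le d_j$ and $l:=|\beta|-|\gamma|+d_j\ge1$. Note that $|\beta|\le l$.

Let $u_n$ be the part of $\phi_y$ of degree $n$. The terms of degree $n-d_j$ in $D_j\phi_y=y_j\phi_y$ give
\[
p_j(\partial)u_n=y_ju_{n-d_j}-\sum a_{j\beta\gamma}x^\beta\partial^\gamma u_{n-l}.
\]
By Lemma \ref{Fock}, with a constant $C$ independent of $n$ and $y$,
\[
\|u_n\|\le C\sum_j(\ly/n)^{d_j}\|u_{n-d_j}\|+\sum_{l\ge1}C^l\|u_{n-l}\| .
\]

Put $b_n=\prod_{i=1}^n(1+\ly/i)$. This sequence increases, and $(\ly/n)^db_{n-d}\le b_n$. Choose $M\ge1$ with $rC/M+\sum_{l\ge1}(C/M)^l\le1$. By induction, $\|u_n\|\le M^nb_n$. For $|x|\le1/(2M)$ we conclude that
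\[
\sum_n|u_n(x)|\le(1-M|x|)^{-\ly-1}\le2e^{2M|x|\ly}.
\]
The convergence is locally uniform in $y$.
\end{proof}

For the rest of this section $(G,K)$ is standard. Since $X$ is connected, so is $U/K$.

Let $\mc R$ be the convolution algebra of distributions on $G$ that are supported on $U$ and are left and right $U$-finite; see \cite[Chapter I]{KV95}. Let $(\sigma,V_\sigma)$ be an irreducible representation of $U$, with central idempotent $e_\sigma\in C(U)$. Then $e_\sigma\mc Re_\sigma$ contains the matrix algebra $e_\sigma C(U)=\End V_\sigma$ with the same unit. Therefore
\[
e_\sigma\mc Re_\sigma=\End V_\sigma\otimes\D_\sigma,
\]
where $\D_\sigma$ is the commutant of $\End V_\sigma$.

Suppose that $V_\sigma^K\ne0$. By the Gelfand property this space is spanned by one unit vector $v_\sigma$. So $\chi_\sigma=\delta_K*e_\sigma$ is a projection of rank one, and $\chi_\sigma\mc R\chi_\sigma\cong\D_\sigma$. As $U/K$ is connected, $\mc U(\mf u)v_\sigma=V_\sigma$. Hence
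\[
\chi_\sigma\mc R\chi_\sigma=\chi_\sigma\,\mc U(\mf g)\,\chi_\sigma=\D*\chi_\sigma .
\]
Thus $\D_\sigma$ is a quotient of $\D$, and its characters form an algebraic subvariety $Y_\sigma\subset Y$. Let $|\sigma|$ be the length of a highest weight of $\sigma$. A Casimir element of $\mf u$ defines an element of $\D$ of order at most two, so
\begin{equation}\label{sigma}
|\sigma|\le C\ly\qquad(y\in Y_\sigma).
\end{equation}

\begin{proposition}\label{global}
The complex spectrum $\mc Y$ is the locally finite disjoint union of the $Y_\sigma$. On $\mc Y$, the function $\widehat\chi_\sigma$ is the indicator of $Y_\sigma$. For each compact set $\Omega\subset X$ there is a constant $b$ such that
\[
\max_\Omega|\phi_y|\le e^{b\ly}\qquad(y\in\mc Y).
\]
For a nilpotent pair, $\phi_y$ is entire on $\mf n_\C$, and this bound holds for compact $\Omega\subset\mf n_\C$. The transform of a compactly supported distribution is holomorphic on $\mc Y$.
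\end{proposition}

\begin{proof}
The $\chi_\sigma$ are orthogonal idempotents with sum $\delta_K$. So a spherical function has $\widehat\chi_\sigma=1$ for exactly one $\sigma$, and $\widehat\chi_{\sigma'}=0$ for the others. Its character then lies in $Y_\sigma$.

Conversely, let $y\in Y_\sigma$. Define an $\End V_\sigma$-valued formal function $\Psi_y$ at $e\in G$ by prescribing its derivatives:
\[
\langle u,\Psi_y\rangle=(\mathrm{id}\otimes y)(e_\sigma ue_\sigma),\qquad u\in\mc U(\mf g).
\]
It is equivariant for conjugation by $U$, and it transforms by $\sigma$ under $\mf u$ on both sides. Moreover $(\Psi_yv_\sigma,v_\sigma)=\phi_y$. Write $\sigma=\sigma_1\otimes\sigma_2$ according to $U=L\times K_S$. Then $\D_\sigma=\D_{\sigma_1}\otimes\D_{\sigma_2}$ and $\Psi_y=\Psi_1\otimes\Psi_2$, with factors on $L\ltimes N$ and on $S$. We extend each factor.

\emph{The nilpotent factor.} Since $\mc U(\mf u)v_\sigma=V_\sigma$, every matrix entry of $\Psi_y$ is a derivative of $\phi_y$. By Proposition \ref{germ}, $\Psi_y$ converges on a neighborhood of $e$ that is independent of $y$ and $\sigma$. For $x$ in a fixed ball of $\mf n_\C$, and $h,h'$ in a fixed neighborhood of $e$ in $U$, we have
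\[
|(\sigma(h)\Psi_y(\exp x)\sigma(h')v_\sigma,v_\sigma)|=|\phi_y(h\exp(x)h')|\le e^{C\ly}.
\]

On each maximal torus, a matrix coefficient of $\sigma$ is a trigonometric polynomial of degree at most $C|\sigma|$. Its maximum is therefore at most $e^{C|\sigma|}$ times its supremum on a fixed neighborhood of $e$. Apply this in $h$ and in $h'$, and use \eqref{sigma}. The bound above then holds, with a larger $C$, for all $h,h'$ in the identity component of $U$. It holds for all $h,h'\in U$ because $U/K$ is connected. Schur orthogonality now gives $\|\Psi_y(\exp x)\|\le e^{C'\ly}$ on the fixed ball.

Let $\delta_t$ act by $t^2$ on $[\mf n,\mf n]$ and by $t$ on an $L$-stable complement. This defines an automorphism of $G$ that fixes $L\times S$. It preserves $Y_\sigma$, and $\langle y\circ\delta_t\rangle\le C_t\ly$. The identity
\[
\Psi_y(\exp x)=\Psi_{y\circ\delta_t}(\exp\delta_t^{-1}x)
\]
shows that $\Psi_1$ is entire on $\mf n_\C$ and is bounded by $e^{b\ly}$ on each compact set. We extend it to $L\ltimes N$ by $\Psi_1(nl)=\Psi_1(n)\sigma_1(l)$.

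\emph{The semisimple factor.} The character of $\D_{\sigma_2}$ given by $y$ determines an irreducible $(\mf s,K_S)$-module containing $\sigma_2$. By Harish-Chandra's subquotient theorem \cite[\S3.5]{Wa88}, this module is a subquotient of a minimal principal series $\pi_\nu$. Here $\nu$ is the continuous parameter.

Since $\D_{\sigma_2}$ is commutative, $\sigma_2$ occurs at most once in any irreducible module. The principal series is irreducible for generic $\nu$, and its $K_S$-types do not depend on $\nu$. So $\sigma_2$ occurs exactly once in $\pi_\nu$. It follows that $\Psi_2$ is the Taylor series of $s\mapsto e_{\sigma_2}\pi_\nu(s)e_{\sigma_2}$.

In the compact picture, $\|\pi_\nu(s)\|\le e^{C(1+|\nu|)}$ for $s$ in a compact set. The center of $\mc U(\mf s)$ maps into $\D$ without raising orders, and it acts on our module through $y$. Hence $|\nu|\le C\ly$, with $C$ independent of $\sigma$.

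\emph{Conclusion.} The function $((\Psi_1\otimes\Psi_2)v_\sigma,v_\sigma)$ is analytic and $K$-bi-invariant, and it agrees with $\phi_y$ near $e$. It is therefore a spherical function, and it satisfies the stated bounds. Its restriction to $U$ is a matrix coefficient of $\sigma$. This shows that the $Y_\sigma$ are disjoint and identifies $\widehat\chi_\sigma$. Local finiteness follows from \eqref{sigma}.

Finally, let $\mc O$ be a bounded open subset of $Y_\sigma$. The functions $\phi_y$, $y\in\mc O$, are locally uniformly bounded eigenfunctions of $\mc L$ with bounded eigenvalues. They therefore satisfy uniform analytic estimates. So $x\mapsto(y\mapsto\phi_y(x))$ is an analytic map from $X$ to the Banach space of bounded functions on $\mc O$. Near $o$ it takes values in the closed subspace of holomorphic functions, by Proposition \ref{germ}. As $X$ is connected, it does so everywhere. This proves the last assertion.
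\end{proof}

If $K=U$, only the trivial $\sigma$ occurs, and $\mc Y=Y$.

\section{The Paley--Wiener Theorem}
\label{PWsec}

In this section we prove Theorem \ref{Main}. We need the following case of the Ehrenpreis--Palamodov extension theorem; see \cite[Chapter IV]{Eh70} and \cite[\S7.7]{Ho90}.

\begin{theorem}\label{EP}
Let $Y'\subset\C^r$ be an algebraic set. Let $\vartheta$ be a plurisubharmonic function on $\C^r$ whose oscillation on unit balls is bounded. Every holomorphic function on $Y'$ that is bounded by $e^\vartheta$ has an entire extension bounded by $A(1+|y|)^me^\vartheta$, for some $A$ and $m$.
\end{theorem}

The next proposition holds for every Gelfand pair. Let $\chi$ be a compactly supported $K$-bi-invariant measure with $\chi*\chi=\chi$. Let $Y'\subset Y$ be the zero set of the ideal $\{D\in\D:D*\chi=0\}$. On $\mc Y$, the function $\widehat\chi$ takes only the values $0$ and $1$, and it vanishes off $Y'$.

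\begin{proposition}\label{prop}
There is a constant $c$, independent of $\chi$, with the following property. Let $F$ be holomorphic on $Y'$, bounded by $Ae^{a\|y\|}$ with $a>0$, and polynomially bounded on $Y'\cap\Delta$. Let $k$ be the distribution with Plancherel transform $F\widehat\chi$. Then $k$ is supported within distance $ca$ of $\supp\chi\subset X$, and $\widehat k=F\widehat\chi$ on $\mc Y$. If $\chi=\delta_K$ and $a$ is small enough, then $\langle k,\phi_y\rangle=F(y)$ for all $y\in Y$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{EP} with $\vartheta=a\|y\|$. We may then assume that $F$ is entire on $\C^r$ and bounded by $A'e^{2a\|y\|}$. Give $y_j$ the weight $d_j$, and let $F_d$ be the part of $F$ of weight $d$. Cauchy's estimate gives $|F_d(y)|\le A'(2ea\|y\|/d)^d$, with the factor read as $1$ when $d=0$. We regard $F_d$ as the element $F_d(D_1,\dots,D_r)$ of $\D$. On the support of $\mu$,
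\begin{equation}\label{Fd}
|F_d(y)|\le A'\big(C_1a(1+\xi)/d\big)^d,
\end{equation}
where $C_1$ depends only on the pair, the metric and the generators.

Let $h_t$ be the heat kernel, with transform $e^{-t\xi^2}$. Let $k_t\in L^2(X)$ have transform $F\widehat\chi e^{-t\xi^2}$. Then $k_t\to k$ as $t\to0$, in the sense of distributions. By \eqref{Fd} and dominated convergence,
\[
k_t=\sum_d\chi*F_d*h_t\qquad\text{in }L^2(X).
\]

We now split the heat kernel, in a way that will depend on $d$. Put $g_t(s)=(4\pi t)^{-1/2}e^{-s^2/4t}$, and fix $\rho>0$. Choose smooth even functions $0\le\eta_n\le1$, equal to $1$ on $[-\rho,\rho]$ and supported in $[-2\rho,2\rho]$, with $|\eta_n^{(j)}|\le(Cn/\rho)^j$ for $j\le n$ \cite[Theorem 1.4.2]{Ho83}. Write $h_t=W_{t,n}+R_{t,n}$, where
\[
W_{t,n}=\int\eta_n(s)g_t(s)\cos(s\sqrt{\mc L})\,\delta_o\,ds .
\]
By finite propagation speed, $W_{t,n}$ is supported in $B_{2\rho}$.

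Cauchy's estimate on the disc of radius $|s|/4$ about $s$ gives
\[
|g_t^{(j)}(s)|\le j!\,(4/\rho)^j(4\pi t)^{-1/2}e^{-s^2/8t}\qquad(|s|\ge\rho).
\]
By Leibniz's rule, the $j$-th derivative of $(1-\eta_n)g_t$ has $L^1$ norm at most $\epsilon(t)(C_2n/\rho)^j$ for $j\le n$. Here $C_2$ is an absolute constant, and $\epsilon(t)\to0$ as $t\to0$, independently of $j$ and $n$. Integrating by parts, we get
\[
(1+\xi)^n|\widehat R_{t,n}|\le\epsilon(t)(1+C_2n/\rho)^n\le\epsilon(t)e^{\rho/C_2}(C_2n/\rho)^n .
\]

Fix $m\ge1$ with $(1+\xi)^{-m}\in L^2(\mu)$, and take $n=d+m$. Together with \eqref{Fd}, the last estimate yields
\[
\|\chi*F_d*R_{t,d+m}\|_2\le A''\epsilon(t)(d+m)^m(C_1C_2a/\rho)^d,
\]
with $A''$ independent of $d$ and $t$. Choose $\rho=2C_1C_2a$. Then these norms are summable, and
\begin{equation}\label{split}
k_t=\sum_d\chi*F_d*W_{t,d+m}+O(\epsilon(t))\qquad\text{in }L^2(X).
\end{equation}
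Differential operators do not enlarge supports. So every term of the sum is supported within distance $2\rho$ of $\supp\chi$, and the same is true of $k$. This proves the first assertion, with $c=4C_1C_2$.

Suppose that $\phi_y$ is defined near $B_{2\rho}$. Then $\cos(s\sqrt{y(\mc L)})\,\phi_y$ solves the wave equation there, and so
\[
\langle W_{t,n},\phi_y\rangle=\int\eta_n(s)g_t(s)\cos\big(s\sqrt{y(\mc L)}\big)\,ds .
\]
This is bounded uniformly in $n$ and $t$, and it tends to $1$ as $t\to0$. For $y\in\mc Y$, pair \eqref{split} with $\psi\phi_y$, where $\psi$ is a cutoff equal to $1$ near all the supports. Dominated convergence gives
\[
\widehat k(y)=\widehat\chi(y)\sum_dF_d(y)=\widehat\chi(y)F(y).
\]
If $\chi=\delta_K$ and $a$ is small, Proposition \ref{germ} makes the same computation valid for every $y\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The description of $\mc Y$ is given by Proposition \ref{global}. Let $k$ have compact support. By the same proposition, $\widehat k$ is holomorphic. The elliptic estimates of Section \ref{Prelim} give \eqref{poly}, and together with the proposition they give \eqref{type}. The transform is multiplicative, and it is injective by the Plancherel theorem.

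Conversely, let $F$ be holomorphic and satisfy \eqref{type} and \eqref{poly}. Let $k$ be the distribution with Plancherel transform $F|_\Delta$. Apply Proposition \ref{prop} to $\chi_\sigma$ and $F|_{Y_\sigma}$. It shows that $k*\chi_\sigma$ is supported within distance $ca$ of $U/K$, and that its transform equals $F$ on $Y_\sigma$. This compact set does not depend on $\sigma$, and $k=\sum_\sigma k*\chi_\sigma$ weakly. So $k$ has compact support. For $y\in Y_\sigma$ we have $\widehat k(y)=\widehat{k*\chi_\sigma}(y)=F(y)$.

If $k$ is smooth, then $y_j^l\,\widehat k$ is bounded on $\Delta$ for all $j$ and $l$. If $\widehat k$ decreases rapidly on $\Delta$, then $k$ is smooth by Section \ref{Prelim}.
\end{proof}

For an arbitrary pair, Propositions \ref{germ} and \ref{prop} give a local theorem.

\begin{corollary}\label{Local}
For every Gelfand pair there are $\rho_1,c>0$ with the following properties.
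\begin{enumerate}
\item If $k$ is supported in $B_\rho$, where $0<\rho<\rho_1$, then $y\mapsto\langle k,\phi_y\rangle$ is holomorphic on all of $Y$. It is bounded by $Ae^{c\rho\|y\|}$ and satisfies \eqref{poly}.
\item Suppose that $F$ is holomorphic on $Y$, is bounded by $Ae^{a\|y\|}$ with $0<ca<\rho_1$, and satisfies \eqref{poly}. Then $F$ arises in this way from a unique $K$-invariant distribution supported in $B_{ca}$.
\end{enumerate}
\end{corollary}

\section{Convex Supports}
\label{Convex}

In this section we prove Theorem \ref{Sharp}. Thus $(K,N)$ is a nilpotent Gelfand pair, $\mc Y=Y$, and $\Omega$ is a $K$-invariant convex body. We begin with the necessity of \eqref{PW}.

\begin{lemma}\label{nec}
If $k$ is a $K$-invariant distribution supported in $\Omega$, then $\widehat k$ satisfies \eqref{PW} for some $m$. If $k$ is smooth, it does so for every $m$.
\end{lemma}

\begin{proof}
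If $k$ is smooth, move powers of the $D_j$ from $\phi_y$ onto $k$. This shows that $|y_j^l\,\widehat k(y)|\le C_l\Phi_\Omega(y)$ for all $j$ and $l$.

In general, since $\Omega$ is convex, $|\langle k,f\rangle|\le C\|f\|_{C^l(\Omega)}$ for some $l$ \cite[Theorem 2.3.10]{Ho83}. Let $\Omega$ lie in the ball of radius $R$. By Proposition \ref{global}, $|\phi_y|\le e^{b\ly}$ on the complex ball of radius $4R$. The barycenter $x_0$ of $\Omega$ is fixed by $K$, so \eqref{FE} gives $\phi_y(x_0)\phi_y(-x_0)=1$. Hence $\Phi_\Omega(y)\ge e^{-b\ly}$.

Let $T$ be the Taylor polynomial of $\phi_y$ of degree $n=\lceil3b\ly\rceil$. Then
\[
\|\phi_y-T\|_{C^l(\Omega)}\le C2^{-n}e^{b\ly}\le C\Phi_\Omega(y).
\]
Markov's inequality for convex bodies \cite{Wi74} gives $\|T\|_{C^l(\Omega)}\le Cn^{2l}\max_\Omega|T|$. Combining the two estimates, we find $\|\phi_y\|_{C^l(\Omega)}\le C\ly^{2l}\Phi_\Omega(y)$.
\end{proof}

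For the converse we estimate the ordinary Laplace transform of $k$. To do so, we pass to the Heisenberg quotient attached to a coadjoint orbit, as in the construction of the orbit model. For $\theta\in\mf n^*$ put $h_\Omega(\theta)=\max_\Omega\theta$.

\begin{lemma}\label{Laplace}
Let $k\in C_c^\infty(N)^K$, and suppose that $\widehat k$ satisfies \eqref{PW} for every $m$. For each $\theta\in\mf n^*$ there are $C$ and $M$ such that
\[
\Big|\int_{\mf n}k(x)e^{\tau\theta(x)}\,dx\Big|\le C\tau^Me^{\tau h_\Omega(\theta)}\qquad(\tau\ge1).
\]
\end{lemma}

\begin{proof}
Let $\mf r=\{x:\theta([x,\mf n])=0\}$. This subspace contains $[\mf n,\mf n]$. Let $V$ be its orthogonal complement, on which $\omega(v,w)=\theta([v,w])$ is symplectic. If $V=0$, then the $K$-average of $e^{\tau\theta}$ is a spherical function bounded on $\Omega$ by $e^{\tau h_\Omega(\theta)}$, and the lemma follows. So assume that $V\ne0$.

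Let $\theta_0$ agree with $\theta$ on $\mf r$ and vanish on $V$. This is the aligned point of the coadjoint orbit through $\theta$. Let $K'$ be the identity component of its stabilizer in $K$. Then $K'$ preserves $\mf r$, $V$, $\omega$ and $\theta|_{\mf r}$. By the localization lemma, $(K',H_V)$ is a Gelfand pair \cite{BJR99}; see also \cite[\S3]{FGJ}. We apply Section \ref{Heis} to this pair.

For a $\tau$-spherical function $\varphi$ put
\[
\widetilde\varphi(v+z)=\varphi(v)e^{\tau\theta(z)}\qquad(v\in V,\ z\in\mf r).
\]
On functions of this form, the left-invariant field of $a\in V$ acts as $E_a$, and that of $z\in\mf r$ acts as the scalar $\tau\theta(z)$. So $\D=\mc U(\mf n)^K$ acts through $\mc W^{K'}$, and $\widetilde\varphi$ is a joint eigenfunction of $\D$. Its $K$-average is a spherical function $\phi_y$. Put $k_\tau(v)=\int_{\mf r}k(v+z)e^{\tau\theta(z)}\,dz$. We have
\begin{equation}\label{three}
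\widehat k(y)=\langle k_\tau,\varphi\rangle,\qquad
\Phi_\Omega(y)\le\max_\Omega|\widetilde\varphi|,\qquad
\tau^2+|\Lambda(\varphi)|\le C\tau^2\ly^2 .
\end{equation}
The last inequality holds because $-y(\mc L)=\Lambda(\varphi)+\tau^2|\theta_0|^2$.

Choose $w\in V$ such that $\theta(v)=\frac12\omega(v,w)$ for all $v\in V$. Define
\[
g_\tau(v)=\int_{K'}k_\tau(v-\kappa w)\,e^{\frac\tau2\omega(v,\kappa w)}\,d\kappa .
\]
This is a smooth $K'$-invariant function, supported in a ball that is independent of $\tau$. By the $K'$-invariance of $k_\tau$, and by \eqref{twFE},
\begin{equation}\label{gtau}
\int_Vg_\tau=\int_{\mf n}k\,e^{\tau\theta},\qquad\langle g_\tau,\varphi\rangle=\langle k_\tau,\varphi\rangle\,\varphi(w).
\end{equation}

Now let $x=v+z\in\Omega$. For $\kappa\in K'$ we have
\[
\theta(z)+\tfrac12\omega(v,\kappa w)=\theta(\kappa^{-1}x)\le h_\Omega(\theta).
\]
Choose a ball $B\subset V$ that contains all the points $v+\kappa w$. Then \eqref{twFE} gives
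\[
|\widetilde\varphi(x)\varphi(w)|\le e^{\tau h_\Omega(\theta)}\sup_B|\varphi| .
\]

Let $m$ be the exponent given by Proposition \ref{Parseval} for $B$. Use \eqref{PW} with the exponent $-2m$, together with \eqref{three}, \eqref{gtau} and the last inequality. We obtain
\[
|\langle g_\tau,\varphi\rangle|\le C\tau^{2m}e^{\tau h_\Omega(\theta)}\big(\tau^2+|\Lambda(\varphi)|\big)^{-m}\sup_B|\varphi|
\]
for every $\tau$-spherical $\varphi$. Proposition \ref{Parseval} now gives $\|g_\tau\|_2\le C\tau^{2m}e^{\tau h_\Omega(\theta)}$. The supports of the $g_\tau$ are uniformly bounded, so the same bound holds for $|\int g_\tau|$. The lemma follows from \eqref{gtau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
Necessity follows from Proposition \ref{global} and Lemma \ref{nec}. Conversely, let $F$ be holomorphic and satisfy \eqref{PW}. We have $\Phi_\Omega\le e^{b\ly}$ on $Y$ and $\Phi_\Omega\le1$ on $\Delta$. By Theorem \ref{Main}, $F=\widehat k$ for a compactly supported $k$, which is smooth if \eqref{PW} holds for every $m$. It remains to show that $\supp k\subset\Omega$.

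Suppose first that \eqref{PW} holds for every $m$. Let $\theta\ne0$, and let $f\in C_c^\infty(\R)$ be the push-forward of $k$ under $\theta$. The function
\[
\tau\longmapsto(1+\tau)^{-M}e^{-\tau h_\Omega(\theta)}\int f(s)e^{\tau s}\,ds
\]
has exponential type in the right half-plane and is bounded on the imaginary axis. By Lemma \ref{Laplace} it is bounded on the positive real axis. The Phragm\'en--Lindel\"of principle, applied in each quadrant, shows that it is bounded in the half-plane. Hence $f(s)=0$ for $s>h_\Omega(\theta)$.

Thus $k$ has integral zero over every hyperplane that misses $\Omega$. As $k$ has compact support and $\Omega$ is convex, the support theorem for the Radon transform \cite[Chapter I, \S2]{He99} gives $\supp k\subset\Omega$.

In general, let $\psi_\epsilon$ be a smooth $K$-invariant approximate identity, supported in the closed ball $\Omega_\epsilon\subset\mf n$ of radius $\epsilon$. Let $\Omega'_\epsilon$ be the convex hull of the product set $\Omega\cdot\Omega_\epsilon$. By \eqref{FE}, $\Phi_\Omega\Phi_{\Omega_\epsilon}\le\Phi_{\Omega'_\epsilon}$. By Lemma \ref{nec}, the transform of $k*\psi_\epsilon$ therefore satisfies \eqref{PW} for $\Omega'_\epsilon$ and every $m$. The first case gives $\supp(k*\psi_\epsilon)\subset\Omega'_\epsilon$. Letting $\epsilon\to0$ completes the proof.
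\end{proof}

\section{Examples}
\label{Ex}

We first take $K=\mathrm U(n)$ acting on the Heisenberg group $\C^n\oplus\R$. The algebra $\D$ is freely generated by the sub-Laplacian and $-i\partial_t$. So $Y=\C^2$, with coordinates $(\zeta,\lambda)$ given by their eigenvalues. For $\lambda\ne0$,
\[
\phi_{\zeta,\lambda}(v,t)=e^{i\lambda t}e^{-\lambda|v|^2/4}\,{}_1F_1\Big(\frac n2-\frac\zeta{2\lambda};\,n;\,\frac{\lambda|v|^2}2\Big).
\]
The Gelfand space is the Heisenberg fan, the closure of the set of points $((2j+n)|\lambda|,\lambda)$ with $j\in\mathbb Z_{\ge0}$ and $\lambda\in\R$. By Theorem \ref{Main}, the transforms of compactly supported radial distributions are the entire functions that are polynomially bounded on the fan and satisfy
\[
|F(\zeta,\lambda)|\le Ae^{a(|\zeta|^{1/2}+|\lambda|)} .
\]

The fan cannot be replaced by $\R^2$ in this statement. Indeed, the normalized measure on the sphere $\{|v|=R,\ t=0\}$ has transform $e^{\lambda R^2/4}$ at the real point $(-n\lambda,\lambda)$. This growth at real points is why the weight in Theorem \ref{Sharp} differs from the Euclidean one.

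Finally, consider the pair worked out in \cite{FGJ}, where $K=\mathrm U(2)\times\mathrm{SU}(2)$ and $\mf n=(\C^2\otimes\C^2)\oplus\mf{su}(2)$. The invariants are freely generated by $|z|^2$, $|v|^2$, $|\det v|^2$ and $i\operatorname{tr}(v^*zv)$, so $Y=\C^4$. The compactly supported $K$-invariant distributions correspond to the entire functions on $\C^4$ that satisfy
\[
|F(y)|\le A\exp\Big(a\big(|y_1|^{1/2}+|y_2|^{1/2}+|y_3|^{1/4}+|y_4|^{1/3}\big)\Big)
\]
and grow polynomially on the eigenvalue model computed there.

\end{document}
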